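\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{mainthm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Buildings and the maximum principle]{Bruhat-Tits buildings inside
analytic groups and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20E42, 51E24, 14L15, 14G22}

\begin{abstract}
R\'emy, Thuillier and Werner described the Bruhat-Tits building of a
semisimple group, inside the associated Berkovich space, by two conditions on
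holomorphic envelopes. We give a short proof, in which the maximum principle
for polynomials in one variable replaces the local geometry of the building.
The original statement needs a restriction on the torus in its second
condition: without it, the statement fails for an anisotropic form of
$\mathrm{SL}_2$ over $\mathbf{Q}_2$. We prove the corrected theorem under the
original hypotheses, and show that it coincides with the original statement
whenever the latter is true, for instance for quasi-split groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a semisimple group over a complete non-Archimedean field $k$. A
point $x$ of the building $\B(G,k)$ of Bruhat and Tits (\cite{BT1},
\cite{BT2}) is usually not determined by its stabilizer in $G(k)$. It is
determined by its stabilizers over all non-Archimedean extensions of $k$, and
these are the groups of points of a single affinoid subgroup $G_x$ of the
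analytic group $G^\an$. The supremum norm on $G_x$ is multiplicative, so it is
itself a point $\vartheta(x)$ of $G^\an$. This gives an embedding
$\vartheta:\B(G,k)\to G^\an$, due to Berkovich for split groups
\cite[Chapter 5]{Ber} and to R\'emy, Thuillier and Werner in general
\cite{RTW10}.

In \cite{RTW22}, the last three authors ask how to recognize the points $z$ of
the image from their \emph{holomorphic envelopes}
\[
G(z)=\{v\in G^\an \ ;\ |f(v)|\leqslant |f(z)| \text{ for all } f\in\OO(G)\}.
\]
The purpose of this paper is to give a simpler proof of their answer, and to
correct one point in its formulation. Let $T$ be a maximal torus of $G$, split
by a finite Galois extension $k'/k$. We call $T$ \emph{adapted} if it contains
a maximal split torus $S$ whose apartment $A(S,k)$ lies in the apartment
$A(T,k')$. The existence of such tori is a standing hypothesis of
\cite{RTW22}.

\begin{mainthm}\label{main1}
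A point $z$ of $G^\an$ lies in the image of $\vartheta$ if and only if:
\begin{enumerate}
\item[1.] $G(z)$ is a $k$-affinoid subgroup potentially of Chevalley type;
\item[2.] for some adapted maximal torus $T$, the intersection
$G(z)\cap T^\an$ is the maximal affinoid subgroup $T^1$ of $T^\an$.
\end{enumerate}
\end{mainthm}

In \cite[Theorem 1]{RTW22}, condition 2 allows every maximal torus containing
a maximal split torus.\footnote{All our references to \cite{RTW22} are to the
arXiv version. We have not compared it with the journal text.} We call this the
\emph{unrestricted statement}. It cannot be proved in that generality, because
it is false. The next result shows that Theorem~\ref{main1} contains every true
case of it. It also shows that, in both settings considered in \cite{RTW22},
the tori can be specified without mentioning the building.

\begin{mainthm}\label{main2}\leavevmode
\begin{enumerate}
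\item[(i)] The unrestricted statement holds for $(G,k)$ if and only if every
maximal torus containing a maximal split torus is adapted. This is so when $G$
is quasi-split.
\item[(ii)] It fails for the group of Hamilton quaternions of norm one over
$\mathbf{Q}_2$.
\item[(iii)] If $k$ is discretely valued with perfect residue field, then
Theorem~\ref{main1} remains true with ``adapted'' replaced by ``containing a
maximal split torus both over $k$ and over its maximal unramified extension
$k^\nr$''.
\end{enumerate}
\end{mainthm}

We keep the outline of \cite{RTW22}: extend the field until $G(z)$ is the
stabilizer of a point, show that this point lies in the apartment of $T$, and
descend. The substance is in the middle step, which says that a point fixed by
the bounded part of a maximal split torus lies in its apartment. Statements of
this kind go back to Bruhat and Tits (\cite[5.1.37]{BT2},
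\cite[3.6.1]{Tits}). The proof in \cite[\S 3]{RTW22} projects the point onto
the apartment by non-positive curvature, finds a wall through the projection,
and uses the filtration of a root group to study the apartments branching along
that wall. Another known method writes the point as $u\cdot a$, with $u$
unipotent and $a$ in the apartment, and estimates the commutator of $u$ with a
regular element of the torus one root at a time; see \cite[\S 4]{MS}.

We borrow this commutator, but let the element of the torus move along a
cocharacter $\lambda$ contracting $u$, as in the dynamic description of
parabolic subgroups \cite[\S 2.1]{CGP}. The commutator
$u^{-1}\lambda(s)u\lambda(s)^{-1}$ is then polynomial in $s$. It fixes $a$ when
$|s|=1$. By the maximum principle it fixes $a$ when $s=0$, where it equals
$u^{-1}$. This is the whole argument, and we have not seen it elsewhere. It
needs no projection, walls, filtrations or induction on roots. We also dispense
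with the lemmas of \cite{RTW22} on Shilov boundaries. No result of that paper is
used, and its reformulation in terms of norms is not discussed.

Section~\ref{s1} recalls the groups $G_x$ and treats the first condition.
Section~\ref{s2} completes the proof of Theorem~\ref{main1}.
Sections~\ref{s3} and~\ref{s4} concern only the choice of the torus, and prove
Theorem~\ref{main2}.

\medskip

Our hypotheses are those of \cite{RTW22}. First, the building is functorial in
non-Archimedean extensions $K/k$ \cite[\S 1.3]{RTW10}. Thus we regard
$\B(G,k)$ as a metric subspace of $\B(G,K)$, fixed pointwise by the Galois
group when $K/k$ is finite Galois. The apartment of a split maximal torus does
not change under extension; in particular, adaptedness does not depend on $k'$.
Second, every maximal split torus lies in an adapted torus. Both hypotheses
hold if $G$ is split, or if $k$ is discretely valued with perfect residue
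field.

For $H\subset G^\an$, we write $H_K$ for the inverse image of $H$ under the
projection $\pr:G_K^\an\to G^\an$. For an affinoid domain, this is
$H\widehat\otimes_kK$. Since $\pr$ is surjective, inclusions and equalities of
subsets can be checked after extension of the field.

\section{Stabilizers and Chevalley models}\label{s1}

A \emph{Chevalley model} of $G$ is a split semisimple group scheme
$\mathcal{H}$ over the valuation ring $k^\circ$ with generic fibre $G$. The
inequalities $|f|\leqslant1$, for $f\in\OO(\mathcal{H})$, define an affinoid
subgroup of $G^\an$, said to be \emph{of Chevalley type}. An affinoid subgroup
$H$ is \emph{potentially of Chevalley type} if $H_K$ is of Chevalley type for
some \emph{affinoid extension} $K/k$, that is, some non-Archimedean extension
which is a $k$-affinoid algebra.

We take the following from the construction of $\vartheta$
\cite[\S\S 2.1--2.2, especially Theorem 2.1 and Proposition 2.4]{RTW10}. For
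$x\in\B(G,k)$, the affinoid subgroup $G_x$ satisfies
\begin{align}
G_x(K)&=\mathrm{Stab}_{G(K)}(x)
 \quad\text{for all non-Archimedean extensions } K/k, \label{stab}\\
G_x&=G(\vartheta(x)). \label{env}
\end{align}
It is of Chevalley type if $G$ is split and $x$ is special, and it is always
potentially of Chevalley type. The map $x\mapsto G_x$ is injective.

For $w\in\B(G,K)$ we denote the corresponding subgroup of $G_K^\an$ by
$G_{K,w}$. By \eqref{stab}, these subgroups are compatible with extension of
the field, with conjugation and with Galois actions. Note also that $z\in G(z)$
for all $z$, whence
\begin{equation}\label{determ}
G(z)=G(z')\ \Longrightarrow\ z=z'.
\end{equation}

The following lemma, also observed in \cite[\S 1]{RTW22}, expresses the
uniqueness of Chevalley groups.

\begin{Lemma}\label{chev}
Let $H\subset G^\an$ be potentially of Chevalley type. There exist an
algebraically closed non-Archimedean extension $K/k$ and a special point
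$w\in\B(G,K)$ such that $H_K=G_{K,w}$.
\end{Lemma}

\begin{proof}
Choose $K$ algebraically closed and such that $H_K$ comes from a Chevalley
model $\mathcal{H}$. Let $w$ be any special point of $\B(G,K)$, so that
$G_{K,w}$ comes from a Chevalley model $\mathcal{G}$. Pin both models. The
group $G(K)$ is transitive on the pinnings of $G_K$. After translating $w$, we
may therefore assume that the two pinnings agree over $K$.

Over any non-empty base, an isomorphism between the based root data of two
pinned groups comes from a unique isomorphism of pinned groups
\cite[XXIII, 4.1]{SGA3}. Existence over $K^\circ$ and uniqueness over $K$ show
that the identity of $G_K$ extends to an isomorphism
$\mathcal{G}\simeq\mathcal{H}$. Hence $H_K=G_{K,w}$.
\end{proof}

\section{Apartments and the maximum principle}\label{s2}

For a torus $T$, the subgroup $T^1\subset T^\an$ is defined, over any splitting
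field, by the equations $|\chi|=1$ for all characters $\chi$. Suppose that $T$
is a maximal torus of $G$, split by $k'$. For $K/k'$ non-Archimedean, an element
$t\in T(K)$ acts on $A(T,K)$ by a translation, which is zero exactly when all
$|\chi(t)|$ equal $1$. By \eqref{stab}, this means that
\begin{equation}\label{easy}
G_{k',y}\cap T_{k'}^\an=T^1_{k'}\qquad\text{for all } y\in A(T,k').
\end{equation}
Taking $T$ adapted, we see that $S^1\subset G_a$ for every maximal split torus
$S$ and every $a\in A(S,k)$.

For the converse we use two standard facts. Fix a cocharacter $\lambda$ of $S$
orthogonal to no root, and let $U$ be the unipotent group generated by the root
groups $U_\alpha$ with $\langle\alpha,\lambda\rangle>0$.
\begin{itemize}
\item \emph{Contraction.} For $u\in U(k)$, the morphism
$s\mapsto\lambda(s)u\lambda(s)^{-1}$ extends to $\mathbf{A}^1_k$, with value
$1$ at $0$ \cite[\S 2.1]{CGP}. For split $G$, this is because $\lambda(s)$
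multiplies the coordinate of $U_\alpha$ by $s^{\langle\alpha,\lambda\rangle}$.
\item \emph{Iwasawa decomposition.} We have $G(k)=U(k)N(k)G_a(k)$ for
$a\in A(S,k)$, where $N$ is the normalizer of $S$ \cite[7.3.1]{BT1}. Hence
$\B(G,k)=U(k)\cdot A(S,k)$.
\end{itemize}

\begin{Prop}\label{key}
Let $S$ be a maximal split torus and let $x\in\B(G,k)$. If $S^1\subset G_x$,
then $x\in A(S,k)$.
\end{Prop}

\begin{proof}
Write $x=u\cdot a$ with $u\in U(k)$ and $a\in A(S,k)$. The formula
\[
c(s)=u^{-1}\lambda(s)\,u\,\lambda(s)^{-1}
\]
defines a morphism $c:\mathbf{A}^1_k\to G$ with $c(0)=u^{-1}$. Let $L/k$ be a
non-Archimedean extension with infinite residue field. If $s\in L$ and $|s|=1$,
then $\lambda(s)\in S^1(L)$ fixes both $a$ and $u\cdot a$, so $c(s)$ fixes $a$.
For every $f\in\OO(G)$ we obtain
\[
|f(u^{-1})|=|f(c(0))|\ \leqslant\ \sup_{s\in L,\ |s|=1}|f(c(s))|
\ \leqslant\ |f(\vartheta(a))|.
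\]
The second inequality comes from \eqref{stab} and \eqref{env}. The first is the
maximum principle for the polynomial $f\circ c$: the supremum is the largest
absolute value of its coefficients, since a non-zero polynomial over the residue
field has only finitely many roots. By \eqref{env} again, $u^{-1}$ belongs to
$G_a(k)$. Therefore $x=u\cdot a=a$.
\end{proof}

Before descending, we make an observation on dimensions. Let $T$ be a maximal
torus containing a maximal split torus $S$, and let $k'/k$ be a finite Galois
extension splitting $T$, with group $\Gamma$. The finite group $\Gamma$ acts
affinely on $A(T,k')$. Its invariants in the space of translations
$X_*(T_{k'})\otimes\mathbf{R}$ form $X_*(S)\otimes\mathbf{R}$. So
$A(T,k')^\Gamma$ and $A(S,k)$ are both isometric to the Euclidean space of
dimension $\dim S$, and \emph{they are equal as soon as one contains the
other}. Since $\Gamma$ fixes $A(S,k)$ pointwise,
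\begin{equation}\label{adapted}
T\text{ is adapted}\iff A(T,k')^\Gamma=A(S,k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $z=\vartheta(x)$. Then $G(z)=G_x$ is potentially of Chevalley type. Choose
a maximal split torus $S$ with $x\in A(S,k)$, and any adapted torus
$T\supset S$. Then $x\in A(T,k')$, and \eqref{easy} gives
$G_x\cap T^\an=T^1$.

Conversely, assume that $H=G(z)$ is potentially of Chevalley type and contains
$T^1$, with $T$ adapted. Let $S$, $k'$ and $\Gamma$ be as above. Write
$H_K=G_{K,w}$ as in Lemma~\ref{chev}, and embed $k'$ in $K$.
Proposition~\ref{key}, applied over $K$ to the split torus $T_K$, gives
\[
w\in A(T,K)=A(T,k').
\]
Hence $G_{k',w}=H_{k'}$. This subset is $\Gamma$-stable, so
$G_{k',\gamma w}=G_{k',w}$ and $\gamma w=w$ for all $\gamma\in\Gamma$. By
\eqref{adapted}, $w$ lies in $A(S,k)$. Thus $G(z)=G_w=G(\vartheta(w))$, and
$z=\vartheta(w)$ by \eqref{determ}.
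\end{proof}

\begin{Remark}
This proof uses Proposition~\ref{key} only for a split group and a point
$w=g\cdot o$, where $g\in G(K)$ and $o$ is a special point of $A(T,K)$. The
Iwasawa decomposition needed there is $G(K)=U(K)T(K)\mathcal{G}(K^\circ)$,
where $\mathcal{G}$ is the Chevalley model at $o$. It follows from the
valuative criterion of properness for the flag scheme of $\mathcal{G}$.
\end{Remark}

\section{Adapted tori}\label{s3}

We now give algebraic conditions under which a torus is adapted. We keep the
notation $S\subset T$, $k'$, $\Gamma$ of the previous section.

If $k$ is discretely valued with perfect residue field, we shall use three
classical results. The group $G$ is quasi-split over $k^\nr$
\cite[5.1.1]{BT2}. Every maximal split torus lies in a $k$-torus which becomes
a maximal split torus over $k^\nr$ \cite[5.1.12]{BT2}. Finally,
$\B(G,\ell)^{\Gal(\ell/k)}=\B(G,k)$ for every finite, at most tamely ramified,
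Galois extension $\ell/k$; this is due to Bruhat and Tits in the unramified
case and to Rousseau in general (see \cite[2.6.1]{Tits} and \cite{Pra}).

\begin{Prop}\label{crit}
A maximal torus $T$ containing a maximal split torus $S$ is adapted if and only
if $A(T,k')^\Gamma\subset\B(G,k)$. This holds in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is quasi-split;
\item[(b)] $k$ is discretely valued with perfect residue field, and $T$ splits
over a tamely ramified extension;
\item[(c)] $k$ is discretely valued with perfect residue field, and
$T_{k^\nr}$ contains a maximal split torus of $G_{k^\nr}$.
\end{enumerate}
\end{Prop}

\begin{proof}
The inclusion is necessary by \eqref{adapted}. Assume that it holds, and let
$y\in A(T,k')^\Gamma$. Then $S^1\subset T^1\subset G_y$ by \eqref{easy}, so
$y\in A(S,k)$ by Proposition~\ref{key}. Thus $A(T,k')^\Gamma$ is contained in
$A(S,k)$, hence equal to it, and $T$ is adapted.

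In case (a), the centralizer of $S$ is the only maximal torus containing $S$.
It is adapted, since some maximal torus containing $S$ is. In case (b), take
$k'/k$ tamely ramified; then $\B(G,k')^\Gamma=\B(G,k)$.

In case (c), choose a finite unramified Galois extension $\ell/k$ such that
$G_\ell$ is quasi-split and $T_\ell$ contains a maximal split torus of
$G_\ell$. We may assume $\ell\subset k'$. Case (a) over $\ell$ gives
$A(T,k')^{\Gal(k'/\ell)}\subset\B(G,\ell)$. Therefore
$A(T,k')^\Gamma\subset\B(G,\ell)^{\Gal(\ell/k)}=\B(G,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} (iii)]
The tori in question are adapted by case (c), so the two conditions remain
sufficient. The proof of necessity works with any adapted torus containing $S$.
It is therefore enough to find a torus of type (c) containing a given $S$. Take
a $k$-torus $S'\supset S$ which is maximal split over $k^\nr$. Since
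$G_{k^\nr}$ is quasi-split, the centralizer of $S'$ is a maximal torus, and it
has the required property.
\end{proof}

\section{Galois-fixed points in apartments}\label{s4}

For a wildly ramified torus, it is known that $A(T,k')^\Gamma$ need not lie in
$\B(G,k)$; see for instance \cite[\S 2.2]{DeB}. This can happen even if $T$
contains a maximal split torus. The last step of the proof in
\cite[\S 3]{RTW22} uses the equality $A(T,k')^\Gamma=A(S,k)$ for an arbitrary
such $T$, and this is where the restriction is needed.

To see that the statement is affected too, we apply the descent construction of
\cite[\S 2]{RTW22} to points of $A(T,k')^\Gamma$. We use descent of affinoid
domains \cite[Appendix A]{RTW10}: a subset of a $k$-affinoid space is an
affinoid domain if its inverse image over an affinoid extension is one.

\begin{Lemma}\label{desc}
Let $y\in A(T,k')^\Gamma$, and let $z\in G^\an$ be the projection of
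$z'=\vartheta_{k'}(y)$. Then $G(z)$ is a $k$-affinoid subgroup potentially of
Chevalley type, and $G(z)\cap T^\an=T^1$. If $z$ lies in the image of
$\vartheta$, then $y\in\B(G,k)$.
\end{Lemma}

\begin{proof}
We claim that $G(z)_{k'}=G_{k',y}$. The right-hand side is the envelope of
$z'$, so it is contained in the left-hand side. It is also $\Gamma$-stable, so
$\Gamma$ fixes $z'$ by \eqref{determ}. Now let $v\in G(z)_{k'}$ and
$f\in\OO(G_{k'})$. Write
\[
\prod_{\gamma\in\Gamma}(X-\gamma f)=X^n+f_1X^{n-1}+\dots+f_n,
\qquad f_j\in\OO(G).
\]
We have $|f_j(v)|\leqslant|f_j(z')|\leqslant|f(z')|^j$. As $f$ is a root of
this polynomial, the ultrametric inequality gives $|f(v)|\leqslant|f(z')|$.
This proves the claim.

The set $G(z)$ is bounded, hence contained in an affinoid domain of $G^\an$. By
the claim and descent, it is an affinoid domain. It is a subgroup, since this
can be tested on points with values in extensions of $k'$. It is potentially of
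Chevalley type because $G_{k',y}$ is and $k'/k$ is finite. Its intersection with
$T^\an$ is $T^1$ by \eqref{easy}. Finally, if $z=\vartheta(x)$, then
$G_{k',x}=G(z)_{k'}=G_{k',y}$, so $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} (i)]
If all maximal tori containing a maximal split torus are adapted, the
unrestricted statement is Theorem~\ref{main1}. By Proposition~\ref{crit}, this
covers quasi-split groups. If one such torus $T$ is not adapted, the same
proposition provides a point $y\in A(T,k')^\Gamma$ outside $\B(G,k)$.
Lemma~\ref{desc} then gives a point $z$ which satisfies both conditions of the
unrestricted statement and is not in the image of $\vartheta$.
\end{proof}

Part (ii) of Theorem~\ref{main2} is the following example, which we check
directly.

\begin{Example}
Let $k=\mathbf{Q}_2$, and let $G$ be the group of Hamilton quaternions of norm
one, with equation $t_0^2+t_1^2+t_2^2+t_3^2=1$. Hamilton's quaternions form a
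division algebra over $\mathbf{Q}_2$, so $G$ is anisotropic. Its maximal split
torus is trivial, its building is a single point $x$, and $G_x(k)=G(k)$.

Over $k'=k(i)$, where $i^2=-1$, we identify $G$ with $\mathrm{SL}_2$ by
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}t_0+it_1&t_2+it_3\\-t_2+it_3&t_0-it_1\end{pmatrix}.
\]
The maximal $k$-torus $T$ given by $t_2=t_3=0$ becomes the diagonal torus. Let
$H'$ be the subgroup of Chevalley type defined by
$|a|,|b|,|c|,|d|\leqslant1$. It is the stabilizer of the standard vertex, hence
the envelope of a point $z'\in G_{k'}^\an$. Put $z=\pr(z')$.

Two elements of a valued field are integral if and only if their sum and their
product are. Applying this to the pairs $(a,d)$ and $(b,-c)$, we find that
$H'=H_{k'}$, where $H\subset G^\an$ is defined by
\[
|2t_0|\leqslant1,\qquad |t_0^2+t_1^2|\leqslant1,\qquad
|2t_2|\leqslant1,\qquad |t_2^2+t_3^2|\leqslant1.
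\]
All the $|2t_j|$ are at most $1$ on $H'$. So $H$ is a Weierstrass domain in the
affinoid domain $\{\max_j|2t_j|\leqslant1\}$ of $G^\an$. It is therefore a
$k$-affinoid subgroup potentially of Chevalley type, and $H\cap T^\an=T^1$.
Moreover $H=G(z)$. Indeed, $H=\pr(H')\subset G(z)$, and the four inequalities
hold on $G(z)$ because they hold at $z$.

Thus $z$ satisfies both conditions of the unrestricted statement. However, at
the rational point $(\frac12,\frac12,\frac12,\frac12)$ of $G$ we have
$|t_0^2+t_1^2|=|\frac12|>1$. This point lies in $G_x$ but not in $H$. Hence
$G(z)\neq G_x$, and $z$ is not in the image of $\vartheta$.
\end{Example}

\end{document}
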